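\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Exceptional ordinary webs]{Exceptional ordinary webs in every dimension and of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A60; 14C21; 39B32}
\keywords{Web geometry, abelian relations, ordinary webs, algebraization, linearization}

\begin{abstract}
The rank of an ordinary $d$-web of codimension one in $\C^n$ is at most the number $\pi'(n,d)$ of Cavalier and Lehmann. We solve the algebraization problem attached to this bound in every dimension $n\geq3$. Maximal rank forces algebraizability only when $d\leq n+1$: for each $d\geq n+2$ we construct an ordinary $d$-web of rank $\pi'(n,d)$ which is not even linearizable. In particular, there are non linearizable calibrated webs with flat connection in every calibrated order. Moreover, the number of foliations to be removed before such a web becomes linearizable can be of order $d^{(n-2)/(n-1)}$, whereas it is at most two in the known infinite families of exceptional planar webs.
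\end{abstract}
\maketitle

\section{Introduction}

Web geometry in codimension one studies finite families of foliations
$$u_1=\text{constant},\quad\ldots,\quad u_d=\text{constant}$$
of an open subset of $\C^n$, up to changes of coordinates. Its main invariant is the rank, which counts the independent identities
$$g_1(u_1)+\cdots+g_d(u_d)=\text{constant}$$
called abelian relations. By Abel's theorem, the web dual to a projective curve carries many of them. The algebraization problem asks for a converse: does a web of maximal rank come from a curve?

The subject goes back to W. Blaschke and G. Bol (\cite{BB}). When any $n$ of the differentials $du_i$ are independent, the rank is bounded by Castelnuovo's number. After the work of Bol and of S. S. Chern and P. A. Griffiths (\cite{CG}), J.-M. Tr\'epreau proved that the webs reaching this bound are algebraizable when $n\geq3$ and $d\geq2n$ (\cite{T}). These webs are very special, since their conormals lie on a rational normal curve at each point. V. Cavalier and D. Lehmann (\cite{CL}) singled out the opposite, generic case, that of \emph{ordinary} webs. They proved a smaller bound $\pi'(n,d)$ for them. For suitable $d$, they also extended to them the connection of A. Pantazi and A. H\'enaut (\cite{H04}), whose flatness expresses that the bound is reached. The algebraic webs reaching it are studied in \cite{GHL}.

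In the plane every web is ordinary, and the answer to the algebraization problem is known. It is positive for $d\leq4$, while D. Mar\'in, J. V. Pereira and L. Pirio found exceptional $d$-webs for every $d\geq5$ (\cite{MPP}). Other infinite families are given in \cite{PP10} and, very recently, in \cite{FMP}. In all these families the web becomes linear once one or two foliations are removed.

For $n\geq3$, exceptional ordinary webs are easy to produce when $d$ is small, as we recall in subsection \ref{one}. Pereira computed the rank of a generalization of Bol's web with $d=\binom{n+3}{4}$ (\cite{Pe}), which is maximal, and J.-P. Dufour and D. Lehmann obtained further examples by computing their curvature (see for instance \cite{DL}). In all the examples we are aware of, $d\leq\binom{n+3}{4}$. This left room, in each dimension, for an analogue of Tr\'epreau's theorem for ordinary webs of large order.

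\medskip

We show that there is no such analogue. The paper is organized as follows. Section \ref{tools} contains the definitions and the two known results that we use. In section \ref{lin} we derive a pointwise obstruction to linearization.

Section \ref{poly} introduces the polygonal webs. Their building block is the planar web formed by the $N$ directions of a regular polygon and the conics $xy=\text{constant}$, which is due to Pereira and Pirio (\cite{PP10}). We glue many copies of it by means of the multiplication of binary forms. The resulting webs are ordinary and of maximal rank (theorem \ref{max}).

We then prove the main result (theorem \ref{main}): for $n\geq3$, ordinary $d$-webs of maximal rank are all algebraizable if and only if $d\leq n+1$. Theorem \ref{defect} adds that they can be far from linear, in contrast with the planar families above. We end with examples.

As in \cite{DL} and \cite{Pe}, we do not ask that any $n$ of the $du_i$ be independent, and polygonal webs do not have this stronger property. If one requires it, we obtain exceptional webs only for $n+2\leq d\leq\binom{n+1}{2}$ and for $(n,d)=(3,7)$. We do not settle that variant of the problem for large $d$.

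\section{Objects and tools}\label{tools}

General references are \cite{CL} and the book \cite{PP15}. Everything is holomorphic and local. We write $V=\C^n$ and
$$c(n,k)=\binom{n-1+k}{k}=\dim \operatorname{Sym}^kV^*.$$

\begin{defn}
A \emph{$d$-web} $\W=\W(u_1,\ldots,u_d)$ near a point $o\in V$ is the family of foliations defined by $d$ functions $u_i$ whose differentials at $o$ are non zero and pairwise non proportional. These differentials are the \emph{conormals} at $o$. The web is in \emph{strong general position} if any $n$ of them are independent.

An \emph{abelian relation} is a family $(g_1(u_1),\ldots,g_d(u_d))$ with constant sum, each component being taken modulo constants. These relations form a vector space $\A(\W)$, whose dimension is the \emph{rank} $\rk\W$.
\end{defn}

\begin{defn}
Let $\ell_1,\ldots,\ell_d$ be the conormals at $o$. The web is \emph{ordinary} at $o$ if, for every $k\geq1$, the powers $\ell_i^k$ span a space of dimension $\min(d,c(n,k))$. When $d>n$, the \emph{level} of the web is the integer $h\geq1$ such that
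$$c(n,h)<d\leq c(n,h+1).$$
The web is \emph{calibrated} if $d=c(n,h+1)$.
\end{defn}

The powers $\ell_i^k$ span $\operatorname{Sym}^kV^*$ if and only if no non zero form of degree $k$ on $V^*$ vanishes at all the $\ell_i$. This property passes from $k$ to $k-1$. On the other hand, independence of the $\ell_i^k$ passes from $k$ to $k+1$, as one sees by differentiating a relation along a vector on which no $\ell_i$ vanishes. So a web of level $h$ is ordinary at $o$ if and only if
\begin{equation}\label{ord}
\text{the }\ell_i^h\text{ span }\operatorname{Sym}^hV^*\quad\text{and}\quad\text{the }\ell_i^{h+1}\text{ are independent.}
\end{equation}
This is an open condition on the point $o$.

\begin{theo}[Cavalier--Lehmann, \cite{CL}]\label{CLb}
An ordinary $d$-web of level $h$ satisfies
$$\rk\W\leq\pi'(n,d):=\sum_{k=1}^h\big(d-c(n,k)\big).$$
\end{theo}

Let us recall the reason. Normalize $u_i(o)=0$ and $g_i(0)=0$. If all the $g_i$ of a relation vanish to order at least $k$, their coefficients $a_i$ of order $k$ satisfy $\sum a_i\ell_i^k=0$. This leaves $d-c(n,k)$ parameters when $k\leq h$, and none when $k>h$.

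From now on, \emph{maximal rank} means rank $\pi'(n,d)$, with $\pi'(n,d)=0$ for $d\leq n$. A calibrated ordinary web carries a vector bundle of rank $\pi'(n,d)$ with a connection, which is flat if and only if the rank of the web is maximal (\cite{CL}).

A web is \emph{linear} if its leaves are pieces of hyperplanes, and \emph{parallel} if the $u_i$ are linear forms. It is \emph{algebraic} if its leaves are the hyperplanes parametrized by a reduced curve of degree $d$ in the dual projective space. Parallel webs are algebraic, the curve being a union of lines, and algebraic webs are linear. A web is \emph{linearizable} (resp.\ \emph{algebraizable}) at a point if it is linear (resp.\ algebraic) in suitable coordinates near this point. A web of maximal rank which is not algebraizable is \emph{exceptional}.

We will use once the converse of Abel's theorem (\cite{G}, see also \cite[Chapter 4]{PP15}). In a linear web, the leaves of the $i$-th foliation form a germ of curve $C_i$ in the dual projective space, on which $u_i$ is a local coordinate.

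\begin{theo}[Converse of Abel's theorem]\label{abel}
Let $\W$ be a linear web in strong general position, and let $(g_i(u_i))$ be an abelian relation with no constant component. Then the germs $C_i$ lie on an algebraic curve, and the forms $d(g_i(u_i))$ are restrictions of a rational $1$-form on this curve.
\end{theo}

\section{Linearizability conditions}\label{lin}

\subsection{A quadratic map}
The following conditions are the pointwise part of the classical criterion of linearization by projective connections (\cite{H93}, \cite{Pi}). We include the short proofs.

\begin{prop}\label{theta}
If $\W(u_1,\ldots,u_d)$ is linearizable at $p$, there is a homogeneous quadratic map $\theta:V\to V$ such that, for all $i$,
\begin{equation}\label{geo}
\Hess_pu_i(v,v)=d_pu_i(\theta(v))\qquad\text{for all }v\in\ker d_pu_i.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be a linearizing chart, and set $\theta(v)=(d_p\varphi)^{-1}(d_p^2\varphi(v,v))$. The curve
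$$\gamma(t)=\varphi^{-1}\big(\varphi(p)+t\,d_p\varphi(v)\big)$$
satisfies $\gamma'(0)=v$ and $\gamma''(0)=-\theta(v)$. If $v\in\ker d_pu_i$, it lies in a leaf of $u_i$. Differentiating $u_i\circ\gamma$ twice gives \eqref{geo}.
\end{proof}

For a homogeneous quadratic map $\theta$, we set
$$Z(\theta)=\{\ell\in V^*\ :\ \ell(\theta(v))=0\text{ for all }v\in\ker\ell\}.$$
If some $u_i$ is a linear form, then \eqref{geo} says that it belongs to $Z(\theta)$.

\begin{lem}\label{cubic}
The set $Z(\theta)$ is the common zero set of a family of cubic forms on $V^*$.
\end{lem}

\begin{proof}
For $w,w'\in V$, consider the cubic form
$$\ell\longmapsto\ell\big(\theta(\ell(w)w'-\ell(w')w)\big).$$
The vector $\ell(w)w'-\ell(w')w$ lies in $\ker\ell$. If $\ell\neq0$, every $v\in\ker\ell$ is obtained in this way, with $\ell(w)=1$ and $w'=v$.
\end{proof}

\subsection{Foliations by quadratic cylinders}
Let $x,y$ be independent linear forms on $V$, let $\langle x,y\rangle\subset V^*$ be the plane they span, and let $p$ be a point such that $x(p)y(p)\neq0$.

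\begin{lem}\label{cyl}
If \eqref{geo} holds for the function $u=xy$, then $\langle x,y\rangle$ is not contained in $Z(\theta)$.
\end{lem}

\begin{proof}
The covector $d_pu=y(p)\,x+x(p)\,y$ lies in $\langle x,y\rangle$. Choose $v$ with $x(v)=x(p)$ and $y(v)=-y(p)$. Then $v\in\ker d_pu$, and
$$d_pu(\theta(v))=\Hess_pu(v,v)=-2x(p)y(p)\neq0.$$
So $d_pu\notin Z(\theta)$.
\end{proof}

\begin{cor}\label{four}
A web which contains $xy$ and four pairwise non proportional linear forms of $\langle x,y\rangle$ is not linearizable at $p$.
\end{cor}

\begin{proof}
Otherwise the four forms belong to $Z(\theta)$. A binary cubic with four distinct roots is zero, so lemma \ref{cubic} gives $\langle x,y\rangle\subset Z(\theta)$. This contradicts lemma \ref{cyl}.
\end{proof}

\section{Polygonal webs}\label{poly}

\subsection{Products of binary linear forms}
Let $n\geq3$ and $m=n-1$. We denote by $B_k$ the space of forms of degree $k$ in two variables $a,b$. We fix a linear isomorphism $B_m\to V^*$, written $F\mapsto\ell_F$.

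Given a finite set $E\subset B_1$ of pairwise non proportional forms, $E^{(k)}\subset B_k$ is the set of products of $k$ elements of $E$, repetitions being allowed, and $E^{(0)}=\{1\}$. By unique factorization, distinct multisets of factors give non proportional products. Hence
$$|E^{(k)}|=c(k+1,|E|-1).$$
The next lemma is a variant of the interpolation property of the natural lattices of Chung and Yao (\cite{CY}).

\begin{lem}\label{uni}
If $|E|=k+1$, the powers $\ell_F^k$ with $F\in E^{(m)}$ form a basis of $\operatorname{Sym}^kV^*$.
\end{lem}

\begin{proof}
There are $c(n,k)$ of them, so it is enough to show that a form $P$ of degree $k$ on $B_m$ which vanishes on $E^{(m)}$ is zero. The function $P(\lambda_1\cdots\lambda_m)$ on $(B_1)^m$ is homogeneous of degree $k$ in each $\lambda_i$, and it vanishes on $E^m$. A binary form of degree $k$ with $k+1$ distinct roots is zero. Applying this to each variable in turn, we find that $P(\lambda_1\cdots\lambda_m)$ vanishes identically. Since every element of $B_m$ is a product of linear forms, $P=0$.
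\end{proof}

\subsection{Construction}
Let $N\geq3$, and let $\mu_N$ be the group of $N$-th roots of unity. We set
$$A=\{a+\zeta b\ :\ \zeta\in\mu_N\},\qquad\alpha=a+2b,\qquad\beta=a-2b,\qquad A_+=A\cup\{\alpha\}.$$
These $N+2$ linear forms are pairwise non proportional. Sorting products by the exponent of $\alpha$, we get a partition
\begin{equation}\label{part}
A_+^{(m)}=A^{(m)}\ \sqcup\ \alpha A^{(m-1)}\ \sqcup\ \alpha^2A_+^{(m-2)}.
\end{equation}
Here $|A_+^{(m)}|=c(n,N)$, $|A^{(m)}|=c(n,N-1)$ and $|A^{(m-1)}|=c(n-1,N-1)$.

To each $G\in A^{(m-1)}$ we attach two independent linear forms and two non linear functions:
$$x_G=\ell_{aG},\qquad y_G=\ell_{bG},\qquad u_G=x_Gy_G,\qquad r_G=y_G/x_G.$$
The point of this choice is that the plane $\langle x_G,y_G\rangle$ contains the whole polygon
\begin{equation}\label{gon}
x_G+\zeta y_G=\ell_{(a+\zeta b)G}\qquad(\zeta\in\mu_N),
\end{equation}
and that all these polygons are drawn on the single set $A^{(m)}$.

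The base point $o\in V$ is defined by $\ell_F(o)=F(2,1)$ for all $F\in B_m$. Since $G(2,1)\neq0$, the functions $x_G$, $y_G$ and $x_G+\zeta y_G$ do not vanish at $o$. Moreover $x_G(o)=2y_G(o)$, so that, up to non zero factors,
\begin{equation}\label{con}
d_ou_G=\ell_{\alpha G}\qquad\text{and}\qquad d_or_G=\ell_{\beta G}.
\end{equation}

\begin{defn}
Let $I,K\subset A^{(m-1)}$ and $J\subset\alpha^2A_+^{(m-2)}$, with $I$ non empty. We denote by $\W_N(I,J,K)$ the web defined near $o$ by the functions
$$\ell_F\quad(F\in A^{(m)}\cup J),\qquad u_G\quad(G\in I),\qquad r_G\quad(G\in K).$$
It is a \emph{polygonal web of the first kind} if $K$ is empty. It is a \emph{polygonal web of the second kind} if $K$ is non empty, $I=A^{(m-1)}$ and $J=\alpha^2A_+^{(m-2)}$.
\end{defn}

By \eqref{con} and unique factorization, the conormals at $o$ are pairwise non proportional. By \eqref{part}, the order $d$ of a polygonal web can take the following values:
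\begin{align}
&\text{first kind:}&&c(n,N-1)<d\leq c(n,N),\label{range1}\\
&\text{second kind:}&&c(n,N)<d\leq c(n,N)+c(n-1,N-1).\label{range2}
\end{align}
The level is $N-1$ in the first case. It is $N$ in the second case, because $c(n,N+1)-c(n,N)=c(n-1,N+1)$.

\subsection{Abelian relations}

\begin{theo}[Rank of polygonal webs]\label{max}
Polygonal webs of both kinds are ordinary at $o$ and of maximal rank.
\end{theo}

Besides the relations among powers of linear forms, the proof uses two identities in two variables. They are the ones behind the planar families $\A_I^N$ and $\A_{II}^N$ of \cite{PP10}; compare also \cite[Example 8]{Re}. The first one is
\begin{equation}\label{id1}
\sum_{\zeta\in\mu_N}\zeta^{-j}(x+\zeta y)^{2j}=N\binom{2j}{j}(xy)^j\qquad(1\leq j\leq N-1).
\end{equation}
Indeed, the sum retains the monomials $x^{2j-i}y^i$ such that $i\equiv j$ modulo $N$. As $|i-j|\leq j<N$, only $i=j$ remains. The second one, with $r=y/x$ and modulo constants, is
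\begin{equation}\label{id2}
2\log(x+\zeta y)-\log(xy)=\log\frac{(1+\zeta r)^2}{r}\qquad(\zeta\in\mu_N).
\end{equation}

\begin{proof}[Proof of theorem \ref{max}]
Consider first a web of the first kind. By \eqref{part} and \eqref{con}, its set of conormals at $o$ contains $A^{(m)}$ and is contained in $A_+^{(m)}$. By lemma \ref{uni}, their powers span in degree $N-1$ and are independent in degree $N$. This is \eqref{ord} for $h=N-1$.

Let $q=d-|I|$ be the number of linear forms in the web. For $1\leq k\leq N-1$ their $k$-th powers span $\operatorname{Sym}^kV^*$, so the relations $\sum a_F\ell_F^k=0$ form a space of dimension $q-c(n,k)$. These spaces are in direct sum in $\A(\W)$, since their components have different degrees.

For each $G\in I$, formulas \eqref{gon} and \eqref{id1} give $N-1$ further relations. Their components along $u_G$ are non zero multiples of $u_G,u_G^2,\ldots,u_G^{N-1}$. No other relation in our list involves $u_G$. So all the listed relations are independent, and
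$$\rk\W\geq\sum_{k=1}^{N-1}\big(q-c(n,k)\big)+(N-1)|I|=\sum_{k=1}^{N-1}\big(d-c(n,k)\big)=\pi'(n,d).$$
Theorem \ref{CLb} gives equality.

Consider now a web of the second kind. Its set of conormals at $o$ contains $A_+^{(m)}$ and is contained in $(A_+\cup\{\beta\})^{(m)}$. Lemma \ref{uni} gives \eqref{ord} for $h=N$.

Removing the $r_G$ leaves a web of the first kind and of order $d_0=c(n,N)$, whose rank we have just computed. For each $G\in K$, formula \eqref{id2} gives $N$ more relations, since $u_G$ and the forms \eqref{gon} belong to the web. The differentials of their components along $r=r_G$ are, up to sign,
$$\Big(\frac{2\zeta}{1+\zeta r}-\frac1r\Big)dr\qquad(\zeta\in\mu_N).$$
They are independent, because of their poles at the points $-1/\zeta$. No other relation in our list involves $r_G$. As $d=d_0+|K|$ and $d_0-c(n,N)=0$, we obtain
$$\rk\W\geq\sum_{k=1}^{N-1}\big(d_0-c(n,k)\big)+N|K|=\sum_{k=1}^{N}\big(d-c(n,k)\big)=\pi'(n,d).$$
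Theorem \ref{CLb} gives equality again.
\end{proof}

\section{The algebraization problem}

\subsection{The main result}

\begin{theo}[Exceptional ordinary webs]\label{main}
Let $n\geq3$.
\begin{enumerate}
\item[i)] If $d\leq n+1$, every ordinary $d$-web of maximal rank in $\C^n$ is algebraizable at a general point.
\item[ii)] For every $d\geq n+2$, there is an ordinary $d$-web of maximal rank on an open subset of $\C^n$ which is linearizable at no point. In particular it is exceptional.
\end{enumerate}
\end{theo}

Since $c(n,2)\geq n+2$, we can take $d=c(n,h+1)$ for any $h\geq1$. This gives the following consequence.

\begin{cor}
For all $n\geq3$ and $h\geq1$, there is a calibrated ordinary web of level $h$ in $\C^n$ whose connection is flat and which is not linearizable.
\end{cor}

Corollary \ref{four} will take care of the levels $h\geq3$. The first two levels need separate arguments, which we give before the proof of the theorem.

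\subsection{Webs of level one}\label{one}
At this level, maximal rank only requires $d-n$ of the functions to be sums of functions of the $n$ others. This leaves arbitrary functions of one variable at our disposal.

\begin{prop}\label{lev1}
If $n+2\leq d\leq c(n,2)$, there is an ordinary $d$-web of maximal rank, in strong general position, which is linearizable at no point.
\end{prop}

\begin{proof}
Choose linear forms $\ell_1,\ldots,\ell_d$ such that any $n$ of them are independent and their squares are independent. A general choice has both properties. Take $z_i=\ell_i$, $1\leq i\leq n$, as coordinates, and set
$$u_i=\ell_i\quad(i<d),\qquad u_d=\ell_d+\int_0^{z_1}(e^{t^2}-1)\,dt.$$
The conormals at $0$ are the $\ell_i$. So, near $0$, the web is ordinary and in strong general position.

For $j>n$, the function $u_j$ is a sum of functions of $z_1,\ldots,z_n$ separately. This gives an abelian relation $\rho_j$. These $d-n=\pi'(n,d)$ relations are independent, so the rank is maximal. All the coefficients of $\ell_{n+1}$ are non zero, so a general combination of the $\rho_j$ has no constant component. Relations with no constant component therefore span $\A(\W)$.

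Suppose that the web is linearizable at some point. By theorem \ref{abel}, the germ $C_1$ lies on an irreducible algebraic curve $C$, and the differential of the first component of every relation is a rational form on $C$. Since $n+1<d$, the relations $\rho_{n+1}$ and $\rho_d$ show that $dz_1$ and $e^{z_1^2}dz_1$ are rational forms on $C$. Hence
$$f=e^{z_1^2}\qquad\text{and}\qquad\frac{df}{2f\,dz_1}=z_1$$
are rational functions on $C$. They are then algebraically dependent, which is false.
\end{proof}

\subsection{Webs of level two}
For $N=3$ a single polygon has too few directions for corollary \ref{four}. The obstruction now comes from three polygons meeting pairwise.

\begin{prop}\label{lev2}
A polygonal web with $N=3$ is linearizable at no point near $o$.
\end{prop}

\begin{proof}
Suppose the contrary, and let $\theta$ be given by proposition \ref{theta}. Rescale the three elements of $A$ into forms $\lambda_1,\lambda_2,\lambda_3$ with sum zero. Fix $G\in I$. As $m\geq2$, we may number these forms so that $G=H\lambda_1$, where $H$ is a multiple of an element of $A^{(m-2)}$.

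The linear forms $\ell_{ij}=\ell_{H\lambda_i\lambda_j}$ define foliations of the web, so they belong to $Z(\theta)$. Hence there are linear forms $c_{ij}=c_{ji}$ such that
$$\ell_{ij}\circ\theta=\ell_{ij}\,c_{ij}.$$
Let $\{i,j,k\}=\{1,2,3\}$. Composing the relation $\ell_{ii}+\ell_{ij}+\ell_{ik}=0$ with $\theta$, and eliminating $\ell_{ik}$, we get
$$\ell_{ii}(c_{ii}-c_{ik})+\ell_{ij}(c_{ij}-c_{ik})=0.$$
Thus $c_{ij}-c_{ik}$ is a constant multiple of $\ell_{ii}$. In the identity
$$(c_{12}-c_{13})+(c_{23}-c_{12})+(c_{13}-c_{23})=0,$$
the three terms are therefore multiples of $\ell_{11}$, $\ell_{22}$ and $\ell_{33}$. These forms are independent, because $\lambda_1^2,\lambda_2^2,\lambda_3^2$ are. It follows that $c_{12}=c_{13}$.

So $\ell\circ\theta=\ell\,c_{12}$ for every $\ell$ in $\langle\ell_{12},\ell_{13}\rangle=\langle x_G,y_G\rangle$. This plane is then contained in $Z(\theta)$, against lemma \ref{cyl}.
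\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of theorem \ref{main}]
i) If $d\leq n$, the $u_i$ are part of a system of coordinates, and the web is parallel in these coordinates. Let $d=n+1$. The rank is then $1$. Take a non zero relation $(g_i(u_i))$, and let $S$ be the set of indices of its non constant components. Near a general point, we may replace $u_i$ by $g_i(u_i)$ for $i\in S$. Then $\sum_{i\in S}du_i=0$. Since the $du_i$ span $V^*$, this is their only linear relation. Omitting one index of $S$ therefore leaves a system of coordinates, in which the web is parallel and hence algebraic.

ii) Let $h$ be the level corresponding to $d$. If $h=1$, we apply proposition \ref{lev1}. If $h\geq2$, we take $N=h+1$. By \eqref{range1} there is a polygonal web of the first kind and of order $d$. By theorem \ref{max}, it is ordinary and of maximal rank near $o$. If $h=2$, it is linearizable at no point near $o$ by proposition \ref{lev2}. If $h\geq3$, it contains a function $u_G$ together with the $N\geq4$ forms \eqref{gon}, and corollary \ref{four} gives the same conclusion.
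\end{proof}

\section{The linearization defect}

We call \emph{linearization defect} of $\W$, and denote by $\delta(\W)$, the least number of foliations whose removal leaves a web which is linearizable at some point. For the infinite planar families of \cite{MPP}, \cite{PP10} and \cite{FMP}, one has $\delta\leq2$. From dimension three on, the defect is unbounded.

\begin{theo}[Webs far from linear]\label{defect}
Let $n\geq3$, $h\geq4$ and $c(n,h)<d\leq c(n,h+1)$. There is an ordinary $d$-web $\W$ of maximal rank in $\C^n$ such that
$$\delta(\W)\geq\Big(1-\frac3h\Big)\,c(n-1,h-1).$$
For fixed $n$ and $d\to\infty$, this lower bound is asymptotic to
$$\frac{\big((n-1)!\,d\big)^{(n-2)/(n-1)}}{(n-2)!},$$
which is $\sqrt{2d}$ for $n=3$.
\end{theo}

The proof rests on the fact that each linear form of a polygonal web belongs to few polygons.

\begin{prop}\label{count}
Let $N\geq4$. On a small neighborhood of $o$, a polygonal web $\W=\W_N(I,J,K)$ satisfies
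$$\delta(\W)\geq|I|\cdot\min\Big(1,\frac{N-3}{\min(n-1,N)}\Big)\geq\Big(1-\frac3N\Big)|I|.$$
If $N\geq n+2$, then $\delta(\W)=|I|$.
\end{prop}

\begin{proof}
Remove from $\W$ a set $R$ of foliations so that the remaining web is linearizable at some point. Let $s$ be the number of functions $u_G$ in $R$, and let $t$ be the number of forms $\ell_F$ in $R$ with $F\in A^{(m)}$.

If $G\in I$ and $u_G\notin R$, corollary \ref{four} shows that at least $N-3$ of the forms \eqref{gon} are in $R$. A given $\ell_F$ belongs to the polygon of $G$ only if $G$ is obtained from $F$ by deleting one factor. There are at most $\min(m,N)$ such $G$. Counting the pairs $(G,F)$ gives
$$(|I|-s)(N-3)\leq t\,\min(m,N).$$
The first inequality follows from $|R|\geq s+t$, and the second one is clear.

If $N\geq n+2$, we obtain $\delta(\W)\geq|I|$. Conversely, removing the $u_G$ leaves a linear web, since the leaves of $r_G$ are hyperplanes.
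\end{proof}

\begin{proof}[Proof of theorem \ref{defect}]
Set $e=d-c(n,h)$.

If $e\geq c(n-1,h-1)$, take $N=h+1$ and a polygonal web of the first kind, with
$$|I|=\min\big(e,c(n-1,h)\big)\geq c(n-1,h-1)\qquad\text{and}\qquad|J|=e-|I|.$$
This is possible by \eqref{part}.

If $e<c(n-1,h-1)$, take $N=h$ and a polygonal web of the second kind with $|K|=e$. This is possible by \eqref{range2}, and $|I|=c(n-1,h-1)$.

In both cases the web has order $d$, and it is ordinary of maximal rank by theorem \ref{max}. As $N\geq h\geq4$, proposition \ref{count} gives the bound. The asymptotic formula follows from $d\sim h^{n-1}/(n-1)!$ and $c(n-1,h-1)\sim h^{n-2}/(n-2)!$.
\end{proof}

\begin{rem}
When the dimension is allowed to grow, the defect can be almost half of the order. Take $N=h+1\geq4$, $I=A^{(m-1)}$ and $J=K=\emptyset$. Then $d=c(n,h)+c(n-1,h)$, and proposition \ref{count} gives
$$\frac{\delta(\W)}{d}\geq\frac{h-2}{h+1}\cdot\frac{n-1}{2n+h-2}.$$
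The right-hand side tends to $1/2$ when $h$ and $n/h$ tend to infinity.
\end{rem}

\section{Examples}

\subsection{Calibrated webs in dimension three}
Let $n=3$, with coordinates $X=\ell_{a^2}$, $Y=\ell_{ab}$ and $Z=\ell_{b^2}$. The base point is $o=(4,2,1)$. The calibrated polygonal web of level $N-1$ is defined by the functions
$$X+(\zeta+\xi)Y+\zeta\xi Z,\qquad(X+\zeta Y)(Y+\zeta Z),\qquad X+4Y+4Z,$$
where $\zeta,\xi\in\mu_N$. Its order is $\binom{N+2}{2}$, and its defect is exactly $N$ when $N\geq5$.

For $N=4$ we get a $15$-web. Its eleven linear forms carry $8+5+1=14$ relations, and each of its four quadratic foliations brings three more. The total is $26=\pi'(3,15)$.

\subsection{Tight spherical designs}
Identity \eqref{id1} expresses that regular polygons are tight spherical designs, and the other tight designs give sporadic webs. Recall from \cite{DGS} that a tight $(2h+1)$-design consists of $c(n,h)$ antipodal pairs of the real unit sphere, on which every polynomial of degree at most $2h+1$ has the same mean value as on the sphere. Let $n\geq3$. Let $\ell_i$ be the linear forms given by these pairs, and let $Q$ be the Euclidean quadratic form.

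A real form of degree $h$ which vanishes on the design has a square of mean zero, so it is zero. Hence the $\ell_i^h$ form a basis of $\operatorname{Sym}^hV^*$. The $\ell_i^{h+1}$ are then independent, and they remain so when the power of a general covector is added. So the web defined by the $\ell_i$ and $Q$ is ordinary of level $h$ at a general point. For $1\leq j\leq h$, the sum $\sum_i\ell_i^{2j}$ is a non zero multiple of $Q^j$. The count made in the proof of theorem \ref{max} shows that the rank is maximal.

If $h\geq3$, no non zero cubic form vanishes at all the $\ell_i$. A linearization would give $Z(\theta)=V^*$ by lemma \ref{cubic}. Then \eqref{geo} would force $Q$ to vanish on the hyperplane $\ker d_pQ$, which is impossible. The root system $E_8$ thus gives an exceptional $121$-web in $\C^8$, and the minimal vectors of the Leech lattice give an exceptional $98281$-web in $\C^{24}$.

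The icosahedron, with $n=3$ and $h=2$, gives a $7$-web of rank $5$ in strong general position. It is exceptional too. Indeed, a map $\theta$ as in proposition \ref{theta} preserves the six planes $\ker\ell_i$, and each of them meets the others along five distinct lines. The cubic map $v\wedge\theta(v)$ vanishes on these lines, hence on the six planes, hence everywhere. So $Z(\theta)=V^*$, and we conclude as before.

\end{document}
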